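# An elementary proof of the 1/n rate for change point estimation in nonparametric time series regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohr and Selk estimate the time at which a nonparametric regression function changes by maximizing marked partial sums of Nadaraya–Watson residuals. Their main theorem says that the error is $O_P(1/n)$ for strongly mixing data. We give a short proof that includes the whole analysis of the kernel estimator. Beyond basic probability, it uses only the covariance inequality for mixing variables and Chernoff's bound for a binomial variable. It also removes one hypothesis and avoids a uniform convergence lemma of the original proof, which we show can fail under the stated assumptions.

## 1. The theorem

Fix $s_0\in(0,1)$ and put $k_0=\lfloor ns_0\rfloor$. The two *regimes* are $R_1=\{1,\dots,k_0\}$ and $R_2=\{k_0+1,\dots,n\}$. We observe the $n$th row of a triangular array $(Y_t,X_t)\in\mathbb R\times\mathbb R^d$ with
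$$Y_t=m_a(X_t)+U_t\qquad(t\in R_a,\ a=1,2).$$
The functions $m_1,m_2$ are fixed, and $g=m_1-m_2\not\equiv0$. For vectors, $|\cdot|$ is the maximum norm and $\le$ is coordinatewise. We use a kernel $K$ and a bandwidth $h=h_n$, and assume the following.

- **(X)** $X_t$ has a fixed density $f_a$ for $t\in R_a$.
- **(U)** $E[U_t\mid U_{j-1},X_j:j\le t]=0$.
- **(M)** For some $b>2$, the moments $E|U_t|^b$ and $E|g(X_t)|^b$ are bounded uniformly in $t$ and $n$.
- **(P)** The array is strongly mixing, with $\alpha(t)=O(t^{-\beta})$ for some $\beta>\frac{1+(b-1)(1+d)}{b-2}$.
- **(K)** $K$ is Lipschitz, vanishes outside $[-L,L]^d$, and has integral 1. It may take negative values.
- **(J)** $J=[-c_n,c_n]^d$, where $c_n\to\infty$ and $c_n^d=O(\log n)$.
- **(F)** $\delta_n^{-1}:=\min_a\inf_Jf_a>0$. On $I=[-c_n-Lh,c_n+Lh]^d$, let $p_n<\infty$ be the largest sup norm of a first partial derivative of $f_1$ or $f_2$. Let $q_n<\infty$ be the largest sup norm on $I$ of $m_1,m_2$ and their first partial derivatives.
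- **(B)** Put $\kappa=\beta-1-d-\frac{1+\beta}{b-1}$, which is positive by (P), and $\theta=\kappa/(\kappa+4)$. For some $\zeta>0$,
$$\frac{\log n}{n^\theta h^d}\to0,\qquad\Big(\sqrt{\frac{\log n}{nh^d}}+hp_n\Big)p_nq_n\delta_n=o(n^{-\zeta}).$$

Write $K_j(x)=K((x-X_j)/h)$ and define
$$\hat m(x)=\frac{\sum_{j=1}^nK_j(x)Y_j}{\sum_{j=1}^nK_j(x)},\qquad S_k(z)=\sum_{i=1}^k\big(Y_i-\hat m(X_i)\big)\mathbf 1\{X_i\in J,\ X_i\le z\}.$$
Where the denominator vanishes, $\hat m$ may be defined arbitrarily. Let $\|\cdot\|$ be the sup norm over $z\in\mathbb R^d$. Let $\hat k$ be the smallest maximizer of $\|S_k\|$ over $0\le k\le n$, and put $\hat s_n=\hat k/n$.

**Theorem.** *Under these assumptions, $\hat s_n-s_0=O_P(1/n)$.*

This contains Theorems 3.1 (consistency) and 3.2 (rate) of Mohr and Selk [11], in both of their cases (X1) and (X2). The estimator and the mixing and bandwidth conditions are theirs, and $b$ is the smaller of their two moment exponents. We omit the symmetry of $K$. We also omit their assumption (N), which bounds the densities and certain conditional moments weighted by marginal and joint densities. Their separate consistency statement for autoregressions (Theorem 4.1) is not treated here.

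## 2. Previous work and what is new

Ben Hariz, Wylie and Zhang [1] proved the rate $1/n$ for a change in the marginal law of a dependent sequence. Their result does not involve estimated residuals. Mohr and Neumeyer [10] used the sums $S_k$ to test for a change in a regression function, and the rate for $\hat s_n$ is due to Mohr and Selk [11]. Yang, Li and Zhang [12] proved strong consistency of a different estimator under exponential moments. I know of no proof of the rate for $\hat s_n$ other than that in [11].

Each of the three parts of that proof is replaced here by a more elementary argument.

| Task | Proof in [11] | Proof here |
|---|---|---|
| Locating the maximum | Consistency by an argmax theorem, then a norm inequality and peeling over dyadic shells | The norm inequality alone, for all $k$ at once |
| Bounding partial sums | Two tail bounds, each by truncation, bracketing and a Bernstein inequality for mixing sequences [8] | Chebyshev's inequality and monotonicity |
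| Controlling $\hat m$ | A uniform rate whose proof is omitted, with reference to [7, 9] | The mean error at a sample point, bounded in full by dividing $I$ into small cubes |

The main new point is the last one. A harmonic sum shows that a mean error of $o(1/\log n)$ at the sample points is enough, so uniform convergence of $\hat m$ is unnecessary. This also repairs the proof: Section 6 shows that the uniform rate asserted in [11, Lemma A.1] can fail under the hypotheses of [11].

Several ingredients are borrowed. The norm inequality at the end of Section 3 is the one used in [11], following [1]. Section 4 combines the classical Glivenko–Cantelli argument with the subsequence proof of the strong law for nonnegative variables, as in [5]. Section 5 uses Lindeberg's replacement trick and the idea of leaving out a block of neighbouring observations, familiar from cross-validation [2].

### Tools and conventions

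We use two textbook inequalities.

**Covariance inequality** (Davydov; see [3, §1.2.2]). Suppose $V$ depends on the observations up to time $t$, and $W$ on those from time $t+k$ on. If $u,u'\in(1,\infty]$ and $1/u+1/u'<1$, then
$$|\operatorname{Cov}(V,W)|\le8\,\alpha(k)^{1-1/u-1/u'}\|V\|_u\|W\|_{u'}.\tag{1}$$

**Chernoff's bound** [6, Corollary 2.3]. If $B$ is binomial with mean $\lambda$ and $0<\eta<1$, then
$$P(|B-\lambda|>\eta\lambda)\le2e^{-\eta^2\lambda/3}.\tag{2}$$

Throughout, $n$ is large. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on the model and the assumptions.

## 3. Proof of the theorem

Put
$$\pi_a=|R_a|/n,\qquad f=\pi_1f_1+\pi_2f_2,\qquad \bar m=\frac{\pi_1f_1m_1+\pi_2f_2m_2}{f}.$$
The function $\bar m$ is what $\hat m$ estimates. Define
$$W_i=(Y_i-\bar m(X_i))\mathbf 1_J(X_i),\qquad \xi_i(z)=W_i\mathbf 1\{X_i\le z\},\qquad e_i=|\hat m(X_i)-\bar m(X_i)|\mathbf 1_J(X_i).$$
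The $i$th summand of $S_k$ differs from $\xi_i$ by at most $e_i$ in norm. Let
$$\Delta_k=\{i:\min(k,k_0)<i\le\max(k,k_0)\}.$$
Sections 4 and 5 prove the following two lemmas.

**Lemma 1.** *For every $\varepsilon>0$,*
$$\lim_{M\to\infty}\limsup_{n\to\infty}P\Big(\max_{|k-k_0|\ge M}\frac1{|k-k_0|}\Big\|\sum_{i\in\Delta_k}(\xi_i-E\xi_i)\Big\|>\varepsilon\Big)=0.$$

**Lemma 2.** *There are events $G=G_n$ with $P(G)\to1$ and $\max_iE[\mathbf 1_Ge_i]\lesssim(\log n)^{-2}$.*

**The drift.** We have $m_1-\bar m=\pi_2f_2g/f$ and $m_2-\bar m=-\pi_1f_1g/f$. By (U), it follows that $E\xi_i=\pi_2v$ on $R_1$ and $E\xi_i=-\pi_1v$ on $R_2$, where
$$v(z)=\int_{x\in J,\ x\le z}\frac{gf_1f_2}{f}\,dx.$$
The integrand is dominated by $|g|f_1/(1-s_0)$. Hence $v$ converges pointwise to the distribution function of the finite signed measure with density $gf_1f_2/(s_0f_1+(1-s_0)f_2)$. This measure is nonzero, because (F) and (J) make $g$ continuous and $f_1,f_2$ positive everywhere. So we can fix $\varepsilon>0$ with $\|v\|\ge4\varepsilon$ for all large $n$.

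**The slopes.** For $k\ne k_0$ put
$$A_k=\frac{S_{k_0}-S_k}{t_k},\qquad t_k=\begin{cases}\pi_2(k_0-k),&k<k_0,\\ \pi_1(k-k_0),&k>k_0.\end{cases}$$
Then $0<t_k\le n\pi_1\pi_2=t_0$, and
$$\|A_k-v\|\lesssim\frac1{|k-k_0|}\Big\|\sum_{i\in\Delta_k}(\xi_i-E\xi_i)\Big\|+\sum_{i=1}^n\frac{e_i}{1+|i-k_0|}.$$
Here we used that $1+|i-k_0|\le2|k-k_0|$ for $i\in\Delta_k$.

The last sum does not depend on $k$. By Lemma 2 its expectation on $G$ is $O(1/\log n)$, so it is $o_P(1)$. Given $\rho>0$, Lemma 1 therefore provides an integer $M\ge1$ such that, for all large $n$, with probability at least $1-\rho$,
$$\|A_k-v\|\le\varepsilon\quad\text{whenever }|k-k_0|\ge M.\tag{3}$$

**The maximum.** Assume (3), and let $|k-k_0|\ge M$. For large $n$, (3) also applies to $A_0$, so
$$\|A_0-A_k\|\le2\varepsilon<3\varepsilon\le\|A_0\|.$$
Since $S_0=0$, we have $S_{k_0}=t_0A_0$ and $S_k=t_0A_0-t_kA_k$. Thus
$$\|S_k\|\le(t_0-t_k)\|A_0\|+t_k\|A_0-A_k\|<t_0\|A_0\|=\|S_{k_0}\|.$$
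No such $k$ is a maximizer. Hence $|\hat s_n-s_0|\le M/n$ with probability at least $1-\rho$. ∎

## 4. Proof of Lemma 1

Consider one regime. Relabel its indices $1,2,\dots$, moving away from the change, and set $W_i=0$ beyond its end. Since $\bar m$ lies between $m_1$ and $m_2$, we have $|W_i|\le|U_i|+|g(X_i)|$, so $\|W_i\|_b\lesssim1$.

By treating positive and negative parts separately, we may assume $W_i\ge0$. Then $F_k(z)=\sum_{i\le k}\xi_i(z)$ is nondecreasing in both $k$ and $z$. Condition (P) gives $\beta(1-2/b)>1$, so (1) with $u=u'=b$ gives $\operatorname{Var}F_k(z)\lesssim k$.

Fix $\varepsilon>0$. Cut each coordinate axis into finitely many intervals of marginal probability at most $\varepsilon^2/d$. This gives a finite grid $\Gamma\subset[-\infty,\infty]^d$, independent of $n$, such that every $z$ lies between grid points $z^-\le z\le z^+$ with
$$P(X_i\le z^+)-P(X_i\le z^-)\le\varepsilon^2.$$
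By Cauchy–Schwarz, $E\xi_i(z^+)-E\xi_i(z^-)\lesssim\varepsilon$.

By Chebyshev's inequality, outside an event of probability $O(|\Gamma|\varepsilon^{-2}\sum_{j\ge M}j^{-2})$,
$$|F_{j^2}(z)-EF_{j^2}(z)|\le\varepsilon j^2\qquad\text{for all }j\ge M,\ z\in\Gamma.$$
Suppose this holds, and let $j\ge M$, $j^2\le k<(j+1)^2$ and $z\in\mathbb R^d$. By monotonicity, both $F_k(z)$ and $EF_k(z)$ lie in
$$\big[\,EF_{j^2}(z^-)-\varepsilon j^2,\ \ EF_{(j+1)^2}(z^+)+\varepsilon(j+1)^2\,\big],$$
an interval of length $O(\varepsilon j^2+j)$. Therefore
$$\sup_{k\ge M^2}\frac{\|F_k-EF_k\|}{k}\lesssim\varepsilon+\frac1M.$$
The exceptional probability tends to 0 as $M\to\infty$, uniformly in $n$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

## 5. Proof of Lemma 2

Put
$$\eta=(\log n)^{-2},\qquad \ell=\big\lceil\sqrt{nh^d}\,\big\rceil,\qquad N(x)=nh^df(x).$$
Here $\eta$ is the accuracy we need, $\ell$ is a lag at which dependence will be negligible, and $N(x)$ is the effective sample size at $x$.

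### What the assumptions give

The sequences $p_n,q_n,\delta_n$ are eventually bounded away from zero. Indeed, $f_1$ is not constant, $m_1$ and $m_2$ are not both zero, and $\delta_n\ge1/f_1(0)$. So the second part of (B) gives
$$\delta_n\lesssim n^{-\zeta}\sqrt{nh^d},\qquad hp_n\delta_n+hq_n\lesssim n^{-\zeta}.$$
In particular, $h\to0$ and $\ell\asymp\sqrt{nh^d}\to\infty$. The mean value theorem now gives $f_a\ge1/(2\delta_n)$ on $I$. It follows that, for $x,y\in I$ with $|x-y|\le(L+2)h$,
$$nh^df_a(x)\gtrsim n^\zeta\ell,\qquad f_a(y)=(1+O(\eta))f_a(x),\qquad m_a(y)=m_a(x)+O(\eta).\tag{4}$$

The first part of (B) gives $h^d\ge n^{-\theta}$. Hence
$$nh^{-d}\alpha(\ell)\lesssim n^{1+\theta-\beta(1-\theta)/2}=n^{-\gamma},\qquad\gamma=\frac{2(\beta-\kappa-2)}{\kappa+4}.\tag{5}$$
We have $\gamma>0$ because $\beta-\kappa-2=d-1+\frac{1+\beta}{b-1}$.

Partition $I$ into equal cubes, called *cells*, with side between $\eta h/2$ and $\eta h$. There are $H\lesssim(\eta h)^{-d}\log n$ cells. By (4), every cell $Q$ and index $i$ satisfy
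$$P(X_i\in Q)\gtrsim\eta^dn^\zeta\ell/n.\tag{6}$$

### Step 1. Every cell receives its share of points

Let $G$ be the event that, for both regimes and every cell $Q$, the count $\#\{j\in R_a:X_j\in Q\}$ lies within a factor $1\pm\eta$ of its mean. We show that $P(G)\to1$.

Split each regime into residue classes modulo $\ell$. Fix a cell $Q$ and one class, of size $r\asymp n/\ell$. Let $\chi_1,\dots,\chi_r$ be the indicators $\mathbf 1_Q(X_j)$ along this class. Replace them one at a time, starting from the last, by independent copies that are also independent of the data.

Replacing $\chi_j$ changes the probability that the sum lies in a given set by
$$\pm\operatorname{Cov}\big(\chi_j,\ \psi(\sigma+1)-\psi(\sigma)\big),\qquad\sigma=\chi_1+\dots+\chi_{j-1}.$$
Here $\psi(u)\in[0,1]$ is the probability that $u$ plus the copies already inserted lies in the set. By (1), each change is at most $8\alpha(\ell)$ in absolute value.

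After all replacements the sum is binomial, with mean $\gtrsim\eta^dn^\zeta$ by (6). Apply (2), and sum over all cells and all $2\ell$ classes, whose sizes add up to $n$. For some $c>0$ we obtain
$$P(G^c)\le H\big(4\ell\exp(-c\eta^{d+2}n^\zeta)+8n\alpha(\ell)\big).$$
This tends to 0 by (5).

### Step 2. Reduction to the noise

Work on $G$ and fix $x\in J$. Let $B(x)$ be the union of the cells that come within distance $(L+1)h$ of $x$. By (4), $\int_{B(x)}f_a\lesssim h^df_a(x)$, so
$$\#\{j:X_j\in B(x)\}\lesssim N(x).\tag{7}$$

The function $y\mapsto K((x-y)/h)$ is bounded, vanishes outside $B(x)$, and varies by $O(\eta)$ on each cell. Comparing sum and integral cell by cell, and then using (4), gives
$$\frac1{|R_a|}\sum_{j\in R_a}K_j(x)=\int K\Big(\frac{x-y}h\Big)f_a(y)\,dy+O(\eta h^df_a(x))=(1+O(\eta))\,h^df_a(x).$$
Thus the denominator of $\hat m(x)$ is $(1+O(\eta))N(x)$, and the first regime contributes the fraction $\pi_1f_1(x)/f(x)+O(\eta)$ of it.

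By (4), $Y_j=m_a(x)+U_j+O(\eta)$ whenever $j\in R_a$ and $K_j(x)\ne0$. By (7), $\sum_j|K_j(x)|\lesssim N(x)$. Substituting into the definition of $\hat m$ yields
$$|\hat m(x)-\bar m(x)|\lesssim\eta\,(1+|g(x)|)+\frac{|\sum_jK_j(x)U_j|}{N(x)}.$$

Fix $i$. Since $E|g(X_i)|\lesssim1$, it remains to prove
$$E\bigg[\mathbf 1_G\mathbf 1_J(X_i)\frac{|\sum_{j\in T}K_j(X_i)U_j|}{N(X_i)}\bigg]\lesssim\eta\tag{8}$$
when $T$ is each of the three index sets $\{j:|j-i|<\ell\}$, $\{j\le i-\ell\}$ and $\{j\ge i+\ell\}$.

### Step 3. The noise

The first set has fewer than $2\ell$ elements, and $N\gtrsim n^\zeta\ell$ on $J$. For this set, the left side of (8) is $O(n^{-\zeta})$.

Let $T$ be one of the other two sets. For each cell $Q$ meeting $J$, choose $x_Q\in Q\cap J$ and put
$$N_Q=N(x_Q),\qquad V_Q=\sum_{j\in T}U_j^2\,\mathbf 1\{X_j\in B(x_Q)\},\qquad Z_Q=\frac{|\sum_{j\in T}K_j(x_Q)U_j|}{N_Q}+\eta\sqrt{\frac{V_Q}{N_Q}}.$$
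If $X_i\in Q\cap J$, then $N(X_i)\asymp N_Q$ and
$$|K_j(X_i)-K_j(x_Q)|\lesssim\eta\,\mathbf 1\{X_j\in B(x_Q)\}.$$
By Cauchy–Schwarz and (7), the ratio in (8) is then $O(Z_Q)$ on $G$. So it suffices to bound $\sum_QE[\mathbf 1_Q(X_i)Z_Q]$.

The variables $K_j(x_Q)U_j$ are orthogonal by (U), and $N_Q\ge\eta^{-2}$ by (4). Hence
$$EZ_Q^2\lesssim\Big(\frac1{N_Q^2}+\frac{\eta^2}{N_Q}\Big)EV_Q\lesssim\frac{\eta^2\,EV_Q}{N_Q}.$$
Write $P_Q=P(X_i\in Q)$. By (5), (6) and (4), in that order,
$$\sqrt{\alpha(\ell)}\lesssim\ell/n\lesssim P_Q\lesssim\eta^dN_Q/n.$$
The variable $Z_Q$ depends only on observations on one side of $i$, at lag at least $\ell$. So (1), with exponents $\infty$ and $2$, gives
$$E[\mathbf 1_Q(X_i)Z_Q]\le\big(P_Q+8\sqrt{\alpha(\ell)}\big)\|Z_Q\|_2\lesssim P_Q\|Z_Q\|_2.$$
Finally, since $\sum_QP_Q\le1$,
$$\sum_QP_Q\|Z_Q\|_2\le\Big(\sum_QP_Q\,EZ_Q^2\Big)^{1/2}\lesssim\eta\Big(\frac{\eta^d}n\sum_QEV_Q\Big)^{1/2}\lesssim\eta.$$
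The last step holds because each point lies in $O(\eta^{-d})$ of the sets $B(x_Q)$, and $\sum_jEU_j^2\lesssim n$. This proves (8), and with it Lemma 2 and the theorem. ∎

## 6. Why uniform convergence cannot be used

This section is not needed for the proof. Lemma A.1 of [11], combined with (B), asserts that $\sup_J|\hat m-\bar m|=o_P(n^{-\zeta})$. Uniform results for unbounded responses usually link the bandwidth to the number of moments (see [4]). Condition (B) loses this link when mixing is fast, as the following example shows.

Let $d=1$, $m_1=0$ and $m_2=1$. Let the $X_t$ be i.i.d. standard Cauchy. Independently, let the $U_t$ be i.i.d. and symmetric, with $P(|U_t|>u)=u^{-4}$ for $u\ge1$. Take
$$K(u)=(1-|u|)_+,\qquad h=n^{-4/5},\qquad c_n=\log(n+1),\qquad b=3,\qquad\beta=45.$$
Then $\theta=5/6$, $\delta_n=O(\log^2n)$, and $p_n,q_n$ are bounded. All hypotheses of [11], including (N), hold with any $\zeta\in(0,1/10)$.

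Let $j^*$ maximize $|U_j|$, and put $D=\sum_jK_j(X_{j^*})\ge1$. The index $j^*$ is independent of the covariates, so $ED\le1+nh$. With probability tending to 1,
$$X_{j^*}\in J,\qquad D\le n^{0.22},\qquad|U_{j^*}|\ge n^{0.24}.$$
Reversing the sign of $U_{j^*}$ preserves both this event and the law of the data. On this event, it moves $\hat m(X_{j^*})$ by $2|U_{j^*}|/D\ge2n^{0.02}$. At least one of the two values is therefore at distance $n^{0.02}$ or more from $\bar m(X_{j^*})$. Hence
$$\liminf_{n\to\infty}P\Big(\sup_J|\hat m-\bar m|\ge n^{0.02}\Big)\ge\frac12.$$
In this example $\hat m$ is not uniformly consistent, yet the theorem gives $\hat s_n-s_0=O_P(1/n)$.
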